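\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\real}{\mathbb R}
\newcommand{\pO}{\partial\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Porous medium equation with a boundary flux]{Uniqueness for the porous medium equation\\ with a nonlinear boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniqueness of bounded non-negative weak solutions is studied for the problem
\begin{equation*}
\partial_t u=\Delta u^m \ \text{ in } (0,T)\times\Omega, \qquad \partial_n u^m=g(u) \ \text{ on } (0,T)\times\pO,
\end{equation*}
where $m>1$ and $\Omega$ is a smooth bounded domain of $\real^N$, $N\ge1$. When $g(u)=u^p$, uniqueness for arbitrary data was known for $p\ge m$, while the zero solution was known to be unique if and only if $p\ge (m+1)/2$. This gap is closed here: uniqueness and the comparison principle hold for all bounded non-negative data if and only if $p\ge(m+1)/2$. For a wider class of fluxes, the necessary and sufficient condition is $\int_0^1 s^m g(s)^{-2}\,ds=\infty$. The proof combines an $L^1$-estimate with a trace inequality of Caffarelli-Kohn-Nirenberg type involving the $L^{1/m}$-pseudo norm. The dissipation needed to apply this inequality to the difference of two solutions is created by slightly speeding up one of them.
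\end{abstract}

\maketitle

\section{Introduction}\label{sec.int}

This paper deals with the uniqueness of non-negative solutions to the problem
\begin{subequations}\label{bp}
\begin{align}
\partial_t u&=\Delta u^m, && t>0,\ x\in\Omega, \label{eq1}\\
\partial_n u^m&=g(u), && t>0,\ x\in\pO, \label{bc}\\
u(0)&=u_0, && x\in\Omega, \label{ic}
\end{align}
\end{subequations}
where $m>1$, $\Omega\subset\real^N$ is a bounded domain with smooth boundary and outer unit normal $n$, and $u_0$ is bounded and non-negative. The function $g$ describes an incoming flux, the model case being $g(s)=s^p$ with $p>0$. We always assume that
\begin{equation}\label{g0}
g\in C([0,\infty)) \text{ is non-decreasing}, \qquad g(0)=0<g(s) \ \text{ for } s>0,
\end{equation}
and in most statements we also require that
\begin{equation}\label{g1}
s\mapsto s^{-q}g(s) \text{ is non-increasing on } (0,\infty) \text{ for some } q\in(0,m).
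\end{equation}
The condition~\eqref{bc} acts as a reaction concentrated on a hypersurface, and it competes with a diffusion which vanishes together with $u$.

\medskip

Global existence and blow-up for~\eqref{bp} and its variants have been widely studied, see \cite{Fi92, GL96, QR01, Wo93} and the survey \cite{FF96}. In particular, Galaktionov and Levine \cite{GL96} showed that, on the half-line and for $g(s)=s^p$, the exponent
\begin{equation}\label{pstar}
p_*:=\frac{m+1}{2}\in(1,m)
\end{equation}
is the threshold above which solutions may blow up. Less is known about uniqueness. The comparison arguments going back to Anderson \cite{An91} need either $p\ge m$, so that the flux is a locally Lipschitz function of $u^m$, or a positive lower bound on one of the two functions to be compared. Cort\'azar, Elgueta and Rossi \cite{CER03} treated the initial condition $u_0\equiv0$ for $p\ge 1$ and proved that zero is the only solution if and only if $p\ge p_*$. As far as we know, uniqueness for general initial conditions has remained open in the range $p_*\le p<m$. The difficulty is located at the points where the edge of the support meets $\pO$. When $N\ge2$, these points move along the boundary, so that there is no time after which one can count on a positive lower bound until the whole of $\pO$ has been reached.

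\medskip

Our approach originates in the work of Iagar and Lauren\c{c}ot \cite{IL25} on the Hardy-H\'enon equation $\partial_t u=\Delta u^m+|x|^\sigma u^p$, $\sigma<0$. Its main idea is that a singular source should be interpolated between a term supplied by the diffusion and a term which Gronwall's lemma can handle, and that this is possible down to the exponent $p_G=1-\sigma(m-1)/2$. The idea is used there twice. For existence, the interpolation is a Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN84}, in the version of \cite{LY23} which allows $L^r$-pseudo norms with $r<1$. For uniqueness, it is an algebraic inequality extending one in \cite{GP76}, and the diffusive term comes from a superharmonic weight inserted in the $L^1$-estimate.

A source on a hypersurface scales like $|x|^{\sigma}$ with $\sigma=-1$, and $p_G$ then equals $p_*$. However, a weight which does not depend on the solutions produces on $\pO$ only a multiple of $|u^m-v^m|$, and this controls $|u^p-v^p|$ only for $p\ge m$. We therefore bring the CKN inequality into the uniqueness proof. In the model case, the inequality we prove reads
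\begin{equation}\label{model}
\int_{\pO} Z^{(m+1)/(2m)}\,dS\le C\delta\,\mu(\overline\Omega)+\frac{C}{\delta}\int_\Omega Z^{1/m}\,dx
\end{equation}
for small $\delta>0$, where $Z\ge 0$ and the non-negative measure $\mu$ bounds $-\Delta Z$ in $\Omega$ and $\partial_n Z$ on $\pO$ from above. It is applied to a function $Z$ close to $(u^m-v^m)_+$. The usual $L^1$-estimate gives no control on $\mu$, and we obtain one by letting $v$ run slightly faster than $u$. By the inequality of B\'enilan and Crandall \cite{BC81}, the accelerated function is a supersolution, and its surplus dominates a small multiple of the positive part of its own Laplacian. Rescaling is a classical way to gain strict inequalities, see for instance \cite{CV99}. The point here is that the gain has exactly the form needed in~\eqref{model}.

\section{Main results}\label{sec.mr}

The statements are grouped in four paragraphs. We denote by $L_+^\infty$ the cone of non-negative bounded functions, by $\|\cdot\|_r$ the norm of $L^r(\Omega)$, and by $dS$ the surface measure on $\pO$, which is the counting measure if $N=1$.

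\medskip

\noindent\textbf{A. Existence}. We work with the usual energy solutions. On $\pO$, the symbol $u$ stands for the $m$-th root of the trace of $u^m$.

\begin{definition}\label{def.ws}
Let $T\in(0,\infty)$ and $u_0\in L_+^\infty(\Omega)$. A weak subsolution to~\eqref{bp} on $[0,T]$ is a function $u\in L_+^\infty((0,T)\times\Omega)$ with $u^m\in L^2((0,T),H^1(\Omega))$ such that
\begin{equation}\label{wf}
\int_0^T\!\!\int_\Omega\big[(u_0-u)\partial_t\vartheta+\nabla u^m\cdot\nabla\vartheta\big]\,dxdt\le\int_0^T\!\!\int_{\pO}g(u)\vartheta\,dSdt
\end{equation}
for all non-negative $\vartheta\in C^1([0,T]\times\overline\Omega)$ with $\vartheta(T)=0$. Weak supersolutions satisfy the reverse inequality, and weak solutions satisfy both.
\end{definition}

Under~\eqref{g0}, every $u_0\in L_+^\infty(\Omega)$ gives rise to a weak solution on some interval $[0,T]$. This is classical and is recalled in Section~\ref{sec.ext}. We say that \emph{the comparison principle holds} if, for every $T>0$, a weak subsolution $u_1$ and a weak supersolution $u_2$ on $[0,T]$ with initial conditions $u_{0,1}\le u_{0,2}$ satisfy $u_1\le u_2$ a.e. in $(0,T)\times\Omega$.

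\bigskip

\noindent\textbf{B. Uniqueness and comparison principle}. The main result requires no positivity and no regularity of the initial conditions. It involves a majorant $\hat g$ of $g$ such that
\begin{equation}\label{gh}
\hat g \text{ satisfies~\eqref{g0}}, \qquad L(s):=\frac{\hat g(s)^2}{s^{m+1}} \ \text{ is non-increasing on } (0,\infty).
\end{equation}

\begin{theorem}\label{th.uniq}
Let $g$ satisfy~\eqref{g0} and~\eqref{g1}. Assume that $g\le\hat g$ on $[0,1]$ for a function $\hat g$ satisfying~\eqref{gh} and
\begin{equation}\label{osgood}
\int_0^1\frac{s^m}{\hat g(s)^2}\,ds=\infty.
\end{equation}
Then the comparison principle holds. In particular, for all $u_0\in L_+^\infty(\Omega)$ and $T>0$, problem~\eqref{bp} has at most one weak solution on $[0,T]$.
\end{theorem}

The proof is given in Section~\ref{sec.un} and rests on the trace inequality established in Section~\ref{sec.tr}.

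\bigskip

\noindent\textbf{C. Non-uniqueness}. When the integral converges, mass can enter through a part of the boundary which the solution has not reached. For $g(s)=s^p$, $p\ge1$, and $u_0\equiv 0$, this is the non-uniqueness result of \cite{CER03}.

\begin{theorem}\label{th.non}
Let $g$ satisfy~\eqref{g0}, \eqref{g1} and $\int_0^1 s^m g(s)^{-2}\,ds<\infty$, and let $u_0\in L_+^\infty(\Omega)$. Assume one of the following:

(a) $u_0$ vanishes in a neighborhood of $\pO$;

(b) $u_0$ vanishes in a neighborhood of one point of $\pO$, and $g(s)/s$ is bounded on $(0,1]$.

\noindent Then~\eqref{bp} has two different weak solutions on $[0,T]$ for some $T>0$.
\end{theorem}

\bigskip

\noindent\textbf{D. The sharp criterion}. The two theorems combine into an integral test.

\begin{corollary}\label{cor.test}
Let $g$ satisfy~\eqref{g0} and~\eqref{g1}, and assume that $s^{-p_*}g(s)$ is monotone near $s=0$. The following statements are equivalent:

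(i) $\int_0^1 s^m g(s)^{-2}\,ds=\infty$;

(ii) the comparison principle holds;

(iii) weak solutions are unique for every $u_0\in L_+^\infty(\Omega)$;

(iv) the only weak solution with $u_0\equiv0$ is zero.
\end{corollary}

For example, if $g(s)=s^{p_*}|\ln s|^\beta$ near zero, then uniqueness holds if and only if $\beta\le1/2$. For $m=1$, condition~(i) formally reduces to Gripenberg's test \cite{Gr81} for the Volterra equation with kernel $t^{-1/2}$. For powers, the answer is as follows.

\begin{corollary}\label{cor.power}
Let $g(s)=s^p$ with $p>0$. Weak solutions are unique for every $u_0\in L_+^\infty(\Omega)$ if and only if $p\ge p_*$, and the comparison principle then holds. Moreover, if $p\in[p_*,m)$ and $u$, $v$ are weak solutions on $[0,T]$ which, together with their initial conditions, are bounded by $M$, then
\begin{equation}\label{stab}
\|u(t)-v(t)\|_1\le C\,\big|\ln\|u_0-v_0\|_1\big|^{-1/3}, \qquad t\in[0,T],
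\end{equation}
provided $0<\|u_0-v_0\|_1\le1/2$, with $C$ depending only on $\Omega$, $m$, $p$, $T$ and $M$.
\end{corollary}

\begin{remark}
We do not know whether the rate in~\eqref{stab} is optimal or whether~\eqref{g1} can be dropped from Theorem~\ref{th.uniq}. Nor do we describe, for $p<p_*$, the exact set of initial conditions for which uniqueness fails.
\end{remark}

The following notation is in force in the rest of the paper:
\begin{equation}\label{not}
k:=\frac1{m-1},\qquad G(U):=g(U^{1/m}),\qquad \Gamma(U):=\hat g(U^{1/m}),\qquad d(x):=\mathrm{dist}(x,\pO).
\end{equation}
For small $\rho>0$ we also fix $\psi_\rho\in C^\infty(\overline\Omega)$ with $0\le\psi_\rho\le\rho$ and $\partial_n\psi_\rho=1$ on $\pO$. One may take $\psi_\rho=\rho\chi(d/\rho)$, where $\chi\in C_c^\infty([0,1))$, $0\le\chi\le1$ and $\chi'(0)=-1$.

\section{Extremal solutions}\label{sec.ext}

In this section we construct a minimal and a maximal solution and show that both are strong solutions with a one-sided bound on the time derivative. The arguments are standard, but we give them because~\eqref{bc} must be taken into account.

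\subsection{Prescribed flux}

We first replace $g(u)$ in~\eqref{bc} and~\eqref{wf} by a given function $F$.

\begin{lemma}\label{lem.F}
Let $u_0\in L_+^\infty(\Omega)$ and $F\in L_+^\infty((0,\infty)\times\pO)$.

(a) There is a function $u=\mathcal S[u_0,F]\in C([0,\infty),L^1(\Omega))$ with $u(0)=u_0$ which is a weak solution with flux $F$ on every interval $[0,T]$. The norms of $u$ in $L^\infty((0,T)\times\Omega)$ and of $\nabla u^m$ in $L^2((0,T)\times\Omega)$ are bounded in terms of $\Omega$, $m$, $T$ and upper bounds for $u_0$ and $F$. In addition, $\limsup_{t\to0}\|u(t)\|_\infty\le\|u_0\|_\infty$.

(b) If $u_1$ is a weak subsolution on $[0,T]$ with data $(u_{0,1},F_1)$ and $u_2$ is a weak supersolution with data $(u_{0,2},F_2)$, where $u_{0,1}\le u_{0,2}$ and $F_1\le F_2$, then $u_1\le u_2$.
\end{lemma}

\begin{proof}
(a) Let $\bar F$ be an upper bound for $F$. Approximate the data in $L^1$ by smooth functions with $1/j\le u_{0,j}\le\|u_0\|_\infty+1/j$ and $0\le F_j\le \bar F$, where $u_{0,j}$ is constant near $\pO$ and $F_j$ vanishes near $t=0$. The corresponding problems have classical solutions $u_j$ by \cite[Chapter~V, \S 7]{LSU68}. They lie between $1/j$ and the supersolution $(B(t)+\bar F\psi_\rho)^{1/m}$, where
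\begin{equation*}
B'=m\bar F\|\Delta\psi_\rho\|_\infty(B+\rho \bar F)^{(m-1)/m},\qquad B(0)=(\|u_0\|_\infty+1/j)^m .
\end{equation*}
The function $B$ is global and $\rho$ is arbitrarily small, which gives the $L^\infty$-bounds. Multiplying the equation by $u_j^m$ gives the gradient bound. By the $L^1$-contraction for classical solutions, $(u_j)$ is a Cauchy sequence in $C([0,T],L^1(\Omega))$, and its limit has the stated properties.

(b) We use the duality method of \cite{ACP82}. Write $z=u_1-u_2$ and $u_1^m-u_2^m=az$ with $a$ bounded and non-negative. Choose smooth functions $a_j\ge1/j$ with $\|a-a_j\|_{L^2((0,T)\times\Omega)}\le C/j$. Given a non-negative $\xi\in C_c^\infty((0,T)\times\Omega)$, let $\varphi_j\ge0$ solve $\partial_t\varphi_j+a_j\Delta\varphi_j=-\xi$ with $\partial_n\varphi_j=0$ and $\varphi_j(T)=0$. Multiplication by $\Delta\varphi_j$ shows that $\sqrt{a_j}\Delta\varphi_j$ is bounded in $L^2((0,T)\times\Omega)$. Using $\varphi_j$ as a test function, we find
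\begin{equation*}
\int_0^T\!\!\int_\Omega z\xi\,dxdt\le\int_0^T\!\!\int_\Omega z(a-a_j)\Delta\varphi_j\,dxdt\le\frac{C}{\sqrt j},
\end{equation*}
so that $z\le0$.
\end{proof}

\subsection{Minimal and maximal solutions}

Functions bounded by $M$ do not see the values of $g$ beyond $M$. Moreover, \eqref{g0} and~\eqref{g1} are preserved when $g$ is replaced by
\begin{equation}\label{trunc}
g_M(s):=g(\min\{s,M\}).
\end{equation}
It is thus sufficient to study bounded fluxes.

\begin{lemma}\label{lem.ext}
Let $g$ be bounded and satisfy~\eqref{g0}, and let $u_0\in L_+^\infty(\Omega)$. There are global weak solutions $\underline u\le\overline u$ to~\eqref{bp}, enjoying the properties listed in Lemma~\ref{lem.F}(a), such that:

(a) every weak subsolution with initial condition below $u_0$ lies below $\overline u$;

(b) every weak supersolution with initial condition above $u_0$ lies above $\underline u$.
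\end{lemma}

\begin{proof}
Set $u_1=\mathcal S[u_0,\sup g]$ and $u_{j+1}=\mathcal S[u_0,g(u_j)]$. By Lemma~\ref{lem.F}(b) and induction, the sequence $(u_j)$ is non-increasing and stays above every subsolution as in~(a). Since $(u_j^m)$ is bounded in $L^2((0,T),H^1(\Omega))$, the monotone limit of its traces is the trace of its limit. Hence $\overline u:=\lim u_j$ is a weak solution, and $\overline u=\mathcal S[u_0,g(\overline u)]$. The solution $\underline u$ is obtained in the same way, starting from $\mathcal S[u_0,0]$.
\end{proof}

For a general $g$, we apply this lemma to $g_M$ with $M>\|u_0\|_\infty$. Both $\underline u$ and $\overline u$ stay below $M$ for a short time, during which they solve the original problem.

The next lemma is the inequality of \cite{BC81} in our setting, together with its usual consequence on time derivatives, see \cite[Chapter~8]{Va07}.

\begin{lemma}\label{lem.BC}
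Let $g$ be bounded and satisfy~\eqref{g0} and~\eqref{g1}, and let $u\in\{\underline u,\overline u\}$. Then $\partial_tu\in L^1_{\mathrm{loc}}((0,\infty),L^1(\Omega))$ and
\begin{equation}\label{BC}
\partial_tu+\frac{k}{t}u\ge0 \quad\text{a.e. in } (0,\infty)\times\Omega.
\end{equation}
Moreover, for a.e. $t>0$ and all $\vartheta\in H^1(\Omega)\cap L^\infty(\Omega)$,
\begin{equation}\label{strong}
\int_\Omega\big[\partial_tu(t)\,\vartheta+\nabla u^m(t)\cdot\nabla\vartheta\big]\,dx=\int_{\pO}g(u(t))\,\vartheta\,dS.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>0$, the function $u_\lambda(t)=\lambda u(\lambda^{m-1}t)$ solves~\eqref{eq1} with initial condition $\lambda u_0$ and flux $\lambda^mg(u_\lambda/\lambda)$. By~\eqref{g1}, it is a subsolution to~\eqref{bp} if $\lambda<1$ and a supersolution if $\lambda>1$. Lemma~\ref{lem.ext} gives $\overline u_\lambda\le\overline u$ for $\lambda<1$ and $\underline u_\lambda\ge\underline u$ for $\lambda>1$. In both cases,
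\begin{equation}\label{mono}
t\mapsto t^ku(t) \ \text{ is non-decreasing.}
\end{equation}

Let $U=u^m$ and $h>0$. Denote by $D_h$ the forward difference quotient in time, and by $U^h$ and $F^h$ the averages of $U$ and $g(u)$ over $(t,t+h)$. The weak formulation gives
\begin{equation*}
\int_\Omega\big[D_hu\,\vartheta+\nabla U^h\cdot\nabla\vartheta\big]\,dx=\int_{\pO}F^h\vartheta\,dS,\qquad \vartheta\in H^1(\Omega).
\end{equation*}
We choose $\vartheta=\zeta D_hU=\zeta\partial_tU^h$ with a non-negative $\zeta\in C_c^1((0,\infty))$. By~\eqref{mono}, $D_hU+mkU/t\ge0$ in $\Omega$, hence also on $\pO$. Therefore,
\begin{equation*}
\int_0^\infty\!\!\int_\Omega\zeta D_hu\,D_hU\,dxdt\le\frac12\int_0^\infty\zeta'\|\nabla U^h\|_2^2\,dt+\sup g\int_0^\infty\!\!\int_{\pO}\zeta\Big(D_hU+\frac{mk}{t}U\Big)dSdt.
\end{equation*}
The right hand side is bounded as $h\to0$, as one sees by moving $D_h$ onto $\zeta$ in the last integral. Since $D_hu\,D_hU\ge mp_*^{-2}|D_hu^{p_*}|^2$, we obtain $\partial_tu^{p_*}\in L^2_{\mathrm{loc}}((0,\infty),L^2(\Omega))$.

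Thus, for a.e. $x$, the function $t\mapsto t^ku(t,x)$ is continuous and non-decreasing on $(0,\infty)$, and it is locally absolutely continuous on the interval where it is positive. It is then locally absolutely continuous on $(0,\infty)$. As $u$ is bounded on bounded time intervals, the integrability of $\partial_tu$ and~\eqref{BC} follow. Finally, \eqref{strong} follows from~\eqref{wf} by density.
\end{proof}

\section{A trace inequality}\label{sec.tr}

This section is concerned with functions of $x$ only. We consider a non-negative function $Z\in H^1(\Omega)\cap L^\infty(\Omega)$ and a finite measure $\mu=f\,dx+F\,dS$ on $\overline\Omega$, with $f\ge0$ and $F\ge0$, such that
\begin{equation}\label{sub}
\int_\Omega\nabla Z\cdot\nabla\vartheta\,dx\le\int_{\overline\Omega}\vartheta\,d\mu \qquad\text{for all non-negative } \vartheta\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
The result we need is the following inequality, which gives~\eqref{model} when $\hat g(s)=s^{p_*}$ and $s\to0$.

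\begin{proposition}\label{prop.tr}
There is $C_1>0$, depending only on $\Omega$ and $m$, with the following property. Let $\hat g$ satisfy~\eqref{gh}, let $Z$ and $\mu$ satisfy~\eqref{sub}, and let $K>0$ be an upper bound for $Z$. Then, for all $0<\delta\le\Gamma(K)/K$ and $s>0$,
\begin{equation}\label{trace}
\int_{\pO}\Gamma(Z)\,dS\le C_1\left[\delta\,\mu(\overline\Omega)+\frac{L(s)}{\delta}\int_\Omega Z^{1/m}\,dx+\hat g(s)\right].
\end{equation}
\end{proposition}

We begin with a local estimate, obtained with a test function familiar from equations with measure data \cite{BG89, KM94}. Set $r:=1+1/(2N)$ and $r_1:=1+1/N$.

\begin{lemma}\label{lem.loc}
There is $C_0>0$ depending only on $\Omega$ such that, if $x\in\pO$, $R\in(0,1]$ and $A>0$ satisfy
\begin{equation*}
\int_{\Omega\cap B(x,R)}Z^r\,dx\le A^rR^N,\qquad \mu(B(x,R))\le AR^{N-2},
\end{equation*}
then
\begin{equation*}
\int_{\pO\cap B(x,R/2)}Z\,dS\le C_0AR^{N-1},\qquad \int_{\Omega\cap B(x,R/2)}Z^{r_1}\,dx\le (C_0A)^{r_1}R^N.
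\end{equation*}
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^1(B(x,R))$ satisfy $0\le\zeta\le1$, $|\nabla\zeta|\le4/R$ and $\zeta=1$ on $B(x,R/2)$. Set $H(Z)=1-(1+Z/A)^{1-r}\in[0,1)$. Then
\begin{equation*}
J:=\int_{\Omega\cap B(x,R)}\frac{dx}{H'(Z)}=\frac{A^{1-r}}{r-1}\int_{\Omega\cap B(x,R)}(A+Z)^r\,dx\le CAR^N.
\end{equation*}
Taking $\vartheta=\zeta^2H(Z)$ in~\eqref{sub} and using Young's inequality, we get
\begin{equation*}
\int_\Omega\zeta^2H'(Z)|\nabla Z|^2\,dx\le2\mu(B(x,R))+CR^{-2}J\le CAR^{N-2}.
\end{equation*}
The Cauchy-Schwarz inequality then gives $\|\zeta\nabla Z\|_1\le CAR^{N-1}$. Since also $\int_{\Omega\cap B(x,R)}Z\,dx\le CAR^N$, we have $\|\zeta Z\|_{W^{1,1}(\Omega)}\le CAR^{N-1}$. The first assertion follows from the trace theorem in $W^{1,1}(\Omega)$. The second one follows from the embedding of $W^{1,1}(\Omega)$ in $L^{N/(N-1)}(\Omega)$, or in $L^\infty(\Omega)$ if $N=1$, and H\"older's inequality on $B(x,R)$.
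\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.tr}]
The proof is a stopping-time argument. Its constants depend only on $\Omega$ and $m$. We use that the surface measure of $\pO\cap B(x,R)$ is comparable to $R^{N-1}$ for $x\in\pO$ and $R\le8$.

\medskip

\noindent\textbf{Step~1. Radii and heights.} By~\eqref{gh},
\begin{equation}\label{Gam}
\Gamma(\lambda U)\le\lambda^{p_*/m}\Gamma(U),\qquad\lambda\ge1,\ U\ge 0.
\end{equation}
As $p_*<m$, the function $\Gamma(h)/h$ decreases strictly from $\infty$ to $0$ on $(0,\infty)$. For $j\ge0$ we set $R_j=2^{-j}$ and define $h_j>0$ by $\Gamma(h_j)/h_j=\delta/R_j$. The sequence $(h_j)$ decreases to zero. The bound on $\delta$ and~\eqref{Gam} give
\begin{equation}\label{doub}
h_0\ge K,\qquad h_j\le Dh_{j+1} \quad\text{with } D:=2^{2m/(m-1)}.
\end{equation}
The definitions of $h_j$ and $L$ also yield
\begin{equation}\label{ident}
R_j^{N-1}\Gamma(h_j)=\delta h_jR_j^{N-2}=\frac{L\big(h_j^{1/m}\big)}{\delta}\,h_j^{1/m}R_j^N.
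\end{equation}

\medskip

\noindent\textbf{Step~2. Light balls.} Let $\omega_N:=|B(0,1)|$. Fix $A\ge1$ and then $c_0>0$ such that
\begin{equation}\label{const}
A^r\ge2\omega_ND^r,\qquad 2^{N+1}(C_0D)^rc_0^{1-r/r_1}\le1.
\end{equation}
For $x\in\pO$ we write $B_j=B(x,R_j)$. We call this ball \emph{light} if
\begin{equation}\label{light}
\mu(B_j)\le h_jR_j^{N-2} \quad\text{ and }\quad \big|\Omega\cap B_j\cap\{Z>h_j\}\big|\le c_0R_j^N,
\end{equation}
and \emph{heavy} otherwise. We claim that, if $B_0,\dots,B_j$ are light, then
\begin{equation}\label{claim}
\int_{\pO\cap B_{j+1}}Z\,dS\le C_0Ah_jR_j^{N-1}.
\end{equation}
To see this, consider the property
\begin{equation}\label{Pi}
\int_{\Omega\cap B_i}Z^r\,dx\le(Ah_i)^rR_i^N,
\end{equation}
which holds for $i=0$ because $Z\le h_0$. If it holds for some $i$ and $B_i$ is light, then Lemma~\ref{lem.loc} applies with $Ah_i$ in place of $A$ and gives~\eqref{claim} for the index $i$. Splitting $B_{i+1}$ according to whether $Z\le h_i$ or not, and using H\"older's inequality, we also get
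\begin{equation*}
\int_{\Omega\cap B_{i+1}}Z^r\,dx\le\omega_Nh_i^rR_{i+1}^N+(C_0Ah_i)^rc_0^{1-r/r_1}R_i^N\le(Ah_{i+1})^rR_{i+1}^N,
\end{equation*}
by~\eqref{doub} and~\eqref{const}. This is~\eqref{Pi} for $i+1$, and the claim follows by induction.

\medskip

\noindent\textbf{Step~3. The first heavy ball.} Let $E$ be the set of points $x\in\pO$ for which some $B_j$ is heavy. If $x\notin E$, then~\eqref{claim} holds for all $j$. Since $h_j\to0$, the Lebesgue differentiation theorem shows that $Z=0$ a.e. on $\pO\setminus E$.

For $x\in E$, let $j=j(x)$ be the first index for which $B_j$ is heavy. Then
\begin{equation*}
\int_{\pO\cap B(x,5R_j)}Z\,dS\le Ch_jR_j^{N-1}.
\end{equation*}
Indeed, for $j\ge4$ this follows from~\eqref{doub} and from~\eqref{claim} with index $j-4$, as $B(x,5R_j)\subset B_{j-3}$. For $j\le3$ it follows from $Z\le h_0\le D^3h_j$. Since $\Gamma(Z)\le\Gamma(h_j)(1+Z/h_j)$ by~\eqref{Gam}, we deduce that
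\begin{equation}\label{five}
\int_{\pO\cap B(x,5R_j)}\Gamma(Z)\,dS\le CR_j^{N-1}\Gamma(h_j).
\end{equation}

\medskip

\noindent\textbf{Step~4. Covering.} By Vitali's lemma, there is a countable disjoint family $\mathcal F$ of balls $B(x,R_{j(x)})$, $x\in E$, whose fivefold dilates cover $E$. In view of~\eqref{five}, it remains to bound the sum of $R_j^{N-1}\Gamma(h_j)$ over $\mathcal F$. Each ball $B\in\mathcal F$, of index $j$, falls in at least one of the following cases.

\noindent$\bullet$ $h_j\le s^m$. Then $R_j^{N-1}\Gamma(h_j)\le C\hat g(s)\int_{\pO\cap B}dS$.

\noindent$\bullet$ The first inequality in~\eqref{light} fails. Then $R_j^{N-1}\Gamma(h_j)\le\delta\mu(B)$ by~\eqref{ident}.

\noindent$\bullet$ $h_j>s^m$ and the second inequality in~\eqref{light} fails. Then~\eqref{ident} and the monotonicity of $L$ give
\begin{equation*}
R_j^{N-1}\Gamma(h_j)\le\frac{L(s)}{c_0\delta}\int_{\Omega\cap B}Z^{1/m}\,dx.
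\end{equation*}
Summing over the disjoint balls of $\mathcal F$ gives~\eqref{trace}.
\end{proof}

\section{Uniqueness and comparison principle}\label{sec.un}

We now prove Theorem~\ref{th.uniq}. We use Kato's inequality in the following form. Let $W\in H^1(\Omega)\cap L^\infty(\Omega)$, $f\in L^1(\Omega)$ and $F\in L^\infty(\pO)$ satisfy $\int_\Omega\nabla W\cdot\nabla\vartheta\,dx=\int_\Omega f\vartheta\,dx+\int_{\pO}F\vartheta\,dS$ for all $\vartheta\in H^1(\Omega)\cap L^\infty(\Omega)$. Then, for every non-negative $\vartheta$ in this space,
\begin{equation}\label{kato}
\int_\Omega\nabla W_+\cdot\nabla\vartheta\,dx\le\int_{\Omega\cap\{W>0\}}f\vartheta\,dx+\int_{\pO}F_+\vartheta\,dS.
\end{equation}
This is obtained by testing with $\vartheta\min\{jW_+,1\}$ and letting $j\to\infty$.

The core of the proof is the next estimate, in which
\begin{equation*}
\Psi(s):=\int_1^s\frac{d\xi}{\xi L(\xi)}=\int_1^s\frac{\xi^m}{\hat g(\xi)^2}\,d\xi,\qquad s>0.
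\end{equation*}

\begin{proposition}\label{prop.main}
Let $g$ be bounded and satisfy~\eqref{g0} and~\eqref{g1}, and assume that $g\le\hat g$ on $[0,\infty)$ with $\hat g$ as in~\eqref{gh}. Let $T>0$, and let $u_0,v_0\in L_+^\infty(\Omega)$ be bounded by $M$. Denote by $u$ the maximal solution with initial condition $u_0$ and by $v$ the minimal solution with initial condition $v_0$. There is $C_2>0$, depending only on $\Omega$, $m$, $q$, $g$, $\hat g$, $T$ and $M$, such that for each $0<\eta\le\min\{1,T^{-1/4}\}$ there is a non-negative function $y$ on $[0,T]$ with
\begin{align}
\|(u-v)_+(t)\|_1&\le y(t)+C_2\eta, \label{main1}\\
\Psi(y(t)+\varrho)&\le\Psi\big(\|(u_0-v_0)_+\|_1+\varrho\big)+C_2\eta^{-3} \label{main2}
\end{align}
for all $t\in[0,T]$ and $\varrho\in(0,1]$.
\end{proposition}

\begin{proof}
The constants $C$ below have the same dependence as $C_2$. In particular, they do not depend on $\eta$, $\varrho$ or $t$.

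\medskip

\noindent\textbf{Step~1. Speeding up $v$.} For $t\in[0,T]$ we set
\begin{equation*}
\sigma(t):=\eta t^{1/4}\in[0,1],\qquad \tau(t):=te^{\sigma(t)},\qquad \lambda(t):=e^{k\sigma(t)},\qquad w(t):=\lambda(t)\,v(\tau(t)).
\end{equation*}
Then $w\in C([0,T],L^1(\Omega))$, $w(0)=v_0$, and $\lambda^{m-1}=\tau/t$. By Lemma~\ref{lem.BC}, $w$ has a locally integrable time derivative on $(0,T]$. Introduce
\begin{equation*}
a:=\lambda^m(\partial_tv)(\tau),\qquad P:=a+\frac kt w=\lambda^m\Big(\partial_tv+\frac k\tau v\Big)(\tau).
\end{equation*}
We have $P\ge0$ by~\eqref{BC}, and clearly $P\ge a$. Since $t\sigma'=\sigma/4$ and $\lambda\tau'=\lambda^m(1+\sigma/4)$, differentiation gives
\begin{equation}\label{wt}
\partial_tw=a+\frac\sigma4P.
\end{equation}
In addition, \eqref{strong} shows that, for a.e. $t\in(0,T)$ and all $\vartheta\in H^1(\Omega)\cap L^\infty(\Omega)$,
\begin{equation}\label{weq}
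\int_\Omega\big[a\vartheta+\nabla w^m\cdot\nabla\vartheta\big]\,dx=\int_{\pO}F_w\vartheta\,dS,\qquad F_w:=\lambda^mg(w/\lambda).
\end{equation}
Thus $a=\Delta w^m$, and $w$ is a supersolution to~\eqref{eq1} with surplus $\sigma P/4$.

We define
\begin{equation*}
y(t):=\int_\Omega(u-w)_+(t)\,dx.
\end{equation*}
This function is continuous and bounded by $C$ on $[0,T]$, and locally absolutely continuous on $(0,T]$. By~\eqref{mono}, $w\ge v$. As $g$ is bounded, the mass of $v$ is a Lipschitz function of time, so that
\begin{equation*}
\|w(t)-v(t)\|_1=\lambda\|v(\tau)\|_1-\|v(t)\|_1\le C\sigma\le C\eta.
\end{equation*}
This proves~\eqref{main1}.

\medskip

\noindent\textbf{Step~2. The $L^1$-estimate.} Let
\begin{equation*}
\kappa:=\lambda^{m-q}\in\big(1,e^{k(m-q)}\big],\qquad Z:=(u^m-\kappa w^m)_+ .
\end{equation*}
By~\eqref{g1}, the function $G(U)/U$ is non-increasing. Hence $G$ is subadditive and $G(\kappa U)\le\kappa G(U)$. Using~\eqref{g1} once more, we find $F_w\ge\kappa g(w)\ge G(\kappa w^m)$. Consequently, on $\pO$,
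\begin{equation}\label{flux}
g(u)-\kappa F_w\le g(u)-F_w\le G(u^m)-G(\kappa w^m)\le G(Z)\le\Gamma(Z).
\end{equation}
Fix a time at which~\eqref{strong} for $u$ and~\eqref{weq} hold. We apply~\eqref{kato} with $W=u^m-w^m$, $f=a-\partial_tu$ and $\vartheta=1$. Together with~\eqref{wt} and~\eqref{flux}, this gives, for a.e. $t$,
\begin{equation}\label{L1}
y'=\int_{\{u>w\}}\partial_t(u-w)\,dx\le-\frac\sigma4\int_{\{u>w\}}P\,dx+\int_{\pO}\Gamma(Z)\,dS.
\end{equation}

\medskip

\noindent\textbf{Step~3. The boundary term.} We apply~\eqref{kato} again, now with $W=u^m-\kappa w^m$. Here $f=\kappa a-\partial_tu\le\kappa P+ku/t$ by~\eqref{BC}. In view of~\eqref{flux}, the function $Z$ satisfies~\eqref{sub} with
\begin{equation*}
\mu=\Big(\kappa P+\frac ktu\Big)\mathbf 1_{\{Z>0\}}\,dx+\Gamma(Z)\,dS.
\end{equation*}
On $\{Z>0\}$ we have $u>\kappa^{1/m}w$. Hence $u>w$ there, and $u-w\ge(1-\kappa^{-1/m})u\ge\sigma u/C$. It follows that
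\begin{equation}\label{mass}
\int_\Omega Z^{1/m}\,dx\le\int_{\{Z>0\}}u\,dx\le\frac{Cy}{\sigma},
\end{equation}
and
\begin{equation}\label{mubd}
\mu(\overline\Omega)\le\kappa\int_{\{u>w\}}P\,dx+\frac{Cy}{\sigma t}+\int_{\pO}\Gamma(Z)\,dS.
\end{equation}
Let $K$ be the upper bound for $u^m$ on $(0,T)\times\Omega$ provided by Lemma~\ref{lem.F}, so that $Z\le K$. We use Proposition~\ref{prop.tr} with $s=y+\varrho$ and
\begin{equation*}
\delta=c\sigma^2,\qquad c:=\min\left\{\frac{\Gamma(K)}K,\ \frac{e^{-k(m-q)}}{8C_1}\right\}.
\end{equation*}
Then $C_1\delta\le1/2$, and the last term of~\eqref{mubd} can be absorbed in the left hand side of~\eqref{trace}. Moreover, $2C_1\delta\kappa\le\sigma/4$. We infer from~\eqref{trace}, \eqref{mass} and~\eqref{mubd} that
\begin{equation}\label{bdry}
\int_{\pO}\Gamma(Z)\,dS\le\frac\sigma4\int_{\{u>w\}}P\,dx+C\left[\frac\sigma t\,y+\frac{yL(y+\varrho)}{\sigma^3}+\hat g(y+\varrho)\right].
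\end{equation}

\medskip

\noindent\textbf{Step~4. The differential inequality.} When~\eqref{bdry} is inserted in~\eqref{L1}, the integrals of $P$ cancel. The functions $1/L(s)$ and $\hat g(s)/(sL(s))=s^m/\hat g(s)$ are non-decreasing, hence bounded for $0<s\le C$. Therefore, for a.e. $t\in(0,T)$,
\begin{equation*}
y'\le C\Big(\frac\sigma t+\frac1{\sigma^3}\Big)(y+\varrho)L(y+\varrho)\le\frac{C}{\eta^3t^{3/4}}\,(y+\varrho)L(y+\varrho).
\end{equation*}
Since $t^{-3/4}$ is integrable on $(0,T)$ and $y(0)=\|(u_0-v_0)_+\|_1$, integration yields~\eqref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.uniq}]
Let $u_1$ be a weak subsolution and $u_2$ a weak supersolution on $[0,T]$, with $u_{0,1}\le u_{0,2}$. Let $M$ be a bound for these four functions, and replace $g$ by $g_M$. After multiplying $\hat g$ by a constant, which affects neither~\eqref{gh} nor~\eqref{osgood}, we have $g_M\le\hat g$ on $[0,\infty)$.

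Let $u$ be the maximal solution with initial condition $u_{0,1}$, and $v$ the minimal solution with initial condition $u_{0,2}$. By Lemma~\ref{lem.ext}, $u_1\le u$ and $v\le u_2$. For fixed $\eta$, inequality~\eqref{main2} reads
\begin{equation*}
\Psi(y(t)+\varrho)\le\Psi(\varrho)+C_2\eta^{-3}.
\end{equation*}
By~\eqref{osgood}, the right hand side tends to $-\infty$ as $\varrho\to0$, which forces $y(t)=0$. Then~\eqref{main1} gives $\|(u-v)_+(t)\|_1\le C_2\eta$. Letting $\eta\to0$, we conclude that $u_1\le u\le v\le u_2$.
\end{proof}

\section{Non-uniqueness and the sharp criterion}\label{sec.non}

It remains to prove Theorem~\ref{th.non} and the two corollaries.

\begin{proof}[Proof of Theorem~\ref{th.non}]
We replace $g$ by $g_M$ with $M=\|u_0\|_\infty+1$. As observed after Lemma~\ref{lem.ext}, it suffices to show that $\underline u\ne\overline u$ on every time interval $[0,T]$.

\medskip

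\noindent\textbf{Step~1. The maximal solution is positive on $\pO$.} Note that $mk=k+1$. For small $t>0$ we define $h(t)$ and $\ell(t)$ by
\begin{equation*}
\int_0^{h(t)}\frac{s^m}{g(s)^2}\,ds=\frac{k\,t}{2(k+1)(k+2)},\qquad \ell=\frac{(k+1)h^m}{g(h)}.
\end{equation*}
By~\eqref{g0} and~\eqref{g1}, $g$ is locally Lipschitz on $(0,\infty)$, $\ell'/\ell\le mh'/h$, and $\ell\le Ch^{m-q}\to0$ as $t\to0$. We restrict $t$ so that $d$ is smooth and $\ell|\Delta d|\le k/2$ on $\{d\le\ell\}$, and we set
\begin{equation*}
w:=h\xi^k,\qquad \xi:=(1-d/\ell)_+ .
\end{equation*}
Then $w^m=h^m\xi^{k+1}$ is of class $C^1\cap W^{2,1}$ in $x$, with $|\nabla w^m|\le g(h)$. On $\pO$ we have $\partial_nw^m=g(h)=g(w)$. On $\{\xi>0\}$,
\begin{align*}
\partial_tw&=h'\xi^k+kh\xi^{k-1}\frac d\ell\,\frac{\ell'}{\ell}\le(k+2)h'\xi^{k-1}=\frac{k\,g(h)^2}{2(k+1)h^m}\,\xi^{k-1},\\
\Delta w^m&=\frac{(k+1)h^m}{\ell^2}\big(k-\ell\xi\Delta d\big)\xi^{k-1}\ge\frac{k\,g(h)^2}{2(k+1)h^m}\,\xi^{k-1}.
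\end{align*}
Hence $w$ is a weak subsolution with zero initial condition. By Lemma~\ref{lem.ext}, $\overline u(t)\ge h(t)>0$ on $\pO$ for a.e. small $t>0$.

\medskip

\noindent\textbf{Step~2. The minimal solution is not.} In case~(a), let $\Sigma=\pO$. In case~(b), let $\Sigma$ consist of the given point, and let $\Lambda$ be such that $g(s)\le\Lambda s$ for all $s\ge0$. Choose $\varphi\in C^2(\overline\Omega)$ with $\varphi<0$ on $\Sigma$ and $\varphi>\|u_0\|_\infty^{m-1}$ on the support of $u_0$. In case~(b) we may also assume that $(k+1)\partial_n\varphi\ge\Lambda$ on $\pO$, by adding to $\varphi$ a fixed large multiple of $\psi_\rho$ with $\rho$ small.

Let $W:=(\varphi+bt)_+^k$ with $b>0$. On $\{W>0\}$,
\begin{equation*}
\partial_tW-\Delta W^m=(\varphi+bt)^{k-1}\Big[kb-k(k+1)|\nabla\varphi|^2-(k+1)(\varphi+bt)\Delta\varphi\Big].
\end{equation*}
This is non-negative for $t\le1/b$ if $b$ is large. On $\pO$ we have $\partial_nW^m=(k+1)W\partial_n\varphi\ge g(W)$ for small $t$. Indeed, both sides vanish in case~(a), and in case~(b) this follows from the choice of $\varphi$. Since $W(0)\ge u_0$, Lemma~\ref{lem.ext} gives $\underline u\le W$ for a short time. Thus $\underline u$ vanishes near $\Sigma$ for a short time, and $\underline u\ne\overline u$.
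\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.test}]
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are obvious, and (iv)$\Rightarrow$(i) follows from Theorem~\ref{th.non}(a). Assume~(i), and let $s^{-p_*}g(s)$ be monotone on $(0,s_0]$. If it is non-decreasing, we take $\hat g(s)=Cs^{p_*}$. If it is non-increasing, we take $\hat g(s)=Cg(s)$ for $s\le s_0$ and $\hat g(s)=Cg(s_0)(s/s_0)^{p_*}$ for $s>s_0$. For large $C$, the assumptions of Theorem~\ref{th.uniq} are met in both cases, and~(ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.power}]
For $p<m$, the first assertion is contained in Corollary~\ref{cor.test}, since $\int_0^1s^{m-2p}\,ds=\infty$ exactly when $p\ge p_*$.

The range $p\ge m$ is known, and we include the short argument by weights. After the truncation~\eqref{trunc}, $G$ has a Lipschitz constant $\Lambda$. For $\rho\le1/(2\Lambda)$, the weight $\omega=1+2\Lambda\psi_\rho$ satisfies $\partial_n\omega\ge\Lambda\omega$ on $\pO$. Testing with $\omega$ the equations for the ordered solutions $\underline u\le\overline u$, we obtain
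\begin{equation*}
\int_\Omega(\overline u-\underline u)(t)\,\omega\,dx\le\int_0^t\!\!\int_\Omega(\overline u^m-\underline u^m)\Delta\omega\,dxds\le C\int_0^t\!\!\int_\Omega(\overline u-\underline u)\,\omega\,dxds.
\end{equation*}
Gronwall's lemma gives $\underline u=\overline u$, and the comparison principle follows from Lemma~\ref{lem.ext}.

Finally, let $p\in[p_*,m)$ and $\varrho=\|u_0-v_0\|_1\in(0,1/2]$. By uniqueness, $u$ and $v$ coincide on $[0,T]$ with the extremal solutions for the flux $g_M$. Proposition~\ref{prop.main} applies with $\hat g(s)=Cs^{p_*}$, for which $\Psi$ is a multiple of the logarithm. Exchanging the roles of $u$ and $v$ as well, we get a constant $C_3$ such that
\begin{equation*}
\|u(t)-v(t)\|_1\le4\varrho\,e^{C_3\eta^{-3}}+C_3\eta,\qquad 0<\eta\le\min\{1,T^{-1/4}\}.
\end{equation*}
If $\varrho$ is small, the choice $\eta^3=2C_3/|\ln\varrho|$ is admissible and gives~\eqref{stab}. Otherwise $|\ln\varrho|$ is bounded, and~\eqref{stab} follows from $\|u(t)-v(t)\|_1\le M|\Omega|$.
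\end{proof}

\end{document}
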